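\documentclass{amsart}
\usepackage{amsmath,amssymb}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}

\newcommand{\rc}{\mathcal{RC}}
\newcommand{\RC}{\operatorname{RC}}
\newcommand{\wt}{\operatorname{wt}}
\newcommand{\high}{\operatorname{high}}
\newcommand{\lh}{\operatorname{lh}}
\newcommand{\lb}{\operatorname{lb}}
\newcommand{\ls}{\operatorname{ls}}
\newcommand{\emb}{\operatorname{emb}}
\newcommand{\col}{\operatorname{col}}
\newcommand{\cc}{\operatorname{cc}}
\newcommand{\id}{\operatorname{id}}
\newcommand{\ot}{\otimes}
\newcommand{\ol}{\overline}
\newcommand{\ve}{\varepsilon}
\newcommand{\vp}{\varphi}

\begin{document}

\title{A short proof of the type $D_n^{(1)}$ rigged configuration bijection}
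\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a new proof of the theorem of Okado, Sakamoto, Schilling and Scrimshaw
that rigged configurations are in bijection with arbitrary tensor products of
Kirillov--Reshetikhin crystals of type $D_n^{(1)}$, by a classical crystal
isomorphism that is invariant under the combinatorial $R$-matrix and carries
energy to cocharge. The proof writes box removal as a product of starred
Kashiwara operators, and an affine diagram automorphism as a product of two
complementations of riggings. It assumes no earlier result on rigged
configurations.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

In this paper we reprove, by a shorter route, the rigged configuration bijection
of type $D_n^{(1)}$ and its main properties. Rigged configurations come from the
Bethe ansatz~\cite{KKR}. The $X=M$ conjecture~\cite{HKOTY,HKOTT} equates their
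cocharge generating function $M$ with the energy generating function $X$ of
paths, the classically highest weight elements of a tensor product of
Kirillov--Reshetikhin (KR) crystals. A bijection $\Phi$ explaining this identity
was constructed for type $A_n^{(1)}$ in~\cite{KSS}. In type $D_n^{(1)}$ it was
obtained for powers of $B^{1,1}$ in~\cite{OSS03}, for products of columns
in~\cite{Sch05}, and for one factor in~\cite{OSS13}.

Okado, Sakamoto, Schilling and Scrimshaw~\cite{OSSS} settled the general case.
They showed that $\Phi$ is a well-defined bijection and a classical crystal
isomorphism, that it is invariant under the combinatorial $R$-matrix, and that
it matches energy with cocharge. Their proof rests on the commutation of left
and right box removal~\cite[Appendix~C]{Sch05}, on the compatibility of $\Phi$
with the Kashiwara operators~\cite{Sak}, and on the equality of cardinalities
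from~\cite{DK,Naoi}. It also uses $R$-invariance in type $A$~\cite{KSS}, the
filling theorem of~\cite{OSS13}, and results on energy from~\cite{LOS,Sch05}.
The extension to all nonexceptional types in~\cite{OSS18} takes their theorem as
input, and the uniform treatment in~\cite{Scr} covers columns and minuscule
nodes.

We prove all three statements (Theorems~\ref{th:bijection}, \ref{th:R}
and~\ref{th:stat}), for the same map $\Phi$, without any of these inputs. There
are three ideas.

First, we let riggings be arbitrary integers. Besides the Kashiwara operators
$f_a$ there are then operators $f_a^*$, defined by the same rule with coriggings
in place of riggings. The inverse of the box removal map $\delta$ is a product
of operators $f_a^*$. Hence $\delta$ is a crystal isomorphism, by the
commutation relations between $f_a$ and $f_b^*$.

Second, the algorithm that removes a factor $B^{r,s}$ reads only lengths and
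coriggings, so it does not see the remaining factors. Since it commutes with the
Kashiwara operators for every choice of those factors, its image is a Cartesian
product. This gives bijectivity with no counting.

Third, complementation of riggings has a shifted version acting on
$\{2,\dots,n\}$-highest weight elements. Both versions reverse tensor products.
Their composite is the automorphism that defines $e_0$, and it is visibly
independent of the order of the factors. This yields $R$-invariance, and then
the statement on energy.

The operators $f_a^*$ are due to Salisbury and Scrimshaw~\cite{SS}. For the
model of $B(\infty)$ they proved the relations of Lemma~\ref{lem:KS}, which go
back to Kashiwara and Saito~\cite{KS}, and they suggested that these operators
should shed light on $\Phi$ and on $X=M$. The description of $\delta$ as a walk
in a minuscule crystal is that of~\cite{Scr}. The link between complementation
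and Lusztig's involution appears in~\cite{KSS,Sch05,OSSS}. Our factorization of
the automorphism is modelled on the factorization of promotion into two
evacuations; a different description of promotion on type $A$ rigged
configurations is given in~\cite{SW}. Determining the energy from its behavior
under a diagram automorphism is in the spirit of~\cite{LOS,OSSS}. The
single-factor formulas of Lemmas~\ref{lem:Kleber} and~\ref{lem:pm} come
from~\cite{Kleber} and~\cite{OSS13}, and we include their proofs. Beyond general
crystal theory, we quote only the standard facts on KR crystals listed in
Section~\ref{sec:KR}.

Section~\ref{sec:crystals} fixes notation for crystals, and Section~\ref{sec:RC}
studies the operations on rigged configurations. The bijection is constructed in
Section~\ref{sec:bij}. Section~\ref{sec:R} proves $R$-invariance, and
Section~\ref{sec:energy} treats the energy and the fermionic formula.

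\section{Crystals and $\pm$-diagrams}\label{sec:crystals}

\subsection{Conventions}
Let $n\ge4$, $I=\{0,\dots,n\}$, $I_0=\{1,\dots,n\}$ and $J=\{2,\dots,n\}$. In
the orthonormal basis $\epsilon_i$, the simple roots of $D_n$ are
$\alpha_a=\epsilon_a-\epsilon_{a+1}$ for $a<n$ and
$\alpha_n=\epsilon_{n-1}+\epsilon_n$. Put $A_{ab}=(\alpha_a|\alpha_b)$. The
fundamental weights are $\varpi_a$, and $\varpi_0=0$. We identify a sum of
weights $\varpi_h$ with $h\le n-2$ with the shape having columns of these
heights.

A \emph{crystal} is an abstract $I_0$-crystal, in which we allow $e_ab=0$ when
$\ve_a(b)>0$. It is \emph{normal} if it is a finite union of highest weight
crystals $B(\lambda)$. The highest and lowest weight elements of $B(\lambda)$
are $u_\lambda$ and $v_\lambda$. An \emph{embedding} is an injection that
preserves $\wt$ and all $\ve_a$ and commutes with all $e_a,f_a$. We use the
tensor convention of~\cite{OSSS}. Thus $e_a$ acts on the left factor of
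$b_2\ot b_1$ if $\ve_a(b_2)>\vp_a(b_1)$, and $f_a$ does so if
$\ve_a(b_2)\ge\vp_a(b_1)$. Otherwise they act on the right factor, and
\begin{equation}\label{eq:eps}
\ve_a(b_2\ot b_1)=\max\bigl(\ve_a(b_1),\ \ve_a(b_2)-(\alpha_a|\wt b_1)\bigr).
\end{equation}

For $K\in\{I_0,J\}$, let $\high_K(b)$ be the $K$-highest weight element in the
$K$-component of an element $b$ of a normal crystal. Lusztig's involution
$\xi_K$ exchanges the two ends of each $K$-component and satisfies
$\xi_Kf_a=e_{\tau_K(a)}\xi_K$ for $a\in K$, where $\tau_K$ is induced by
$-w_0^K$. We write $b^\star=\xi_{I_0}(b)$. On $J$ the product
$\tau_J\tau_{I_0}$ is the transposition of $n-1$ and $n$. The product
$w_0^Jw_0^{I_0}$ negates $\epsilon_1$ and $\epsilon_n$ and fixes the other
$\epsilon_i$.

\subsection{Kirillov--Reshetikhin crystals}\label{sec:KR}
We recall the construction from~\cite{Sch08,FOS}. Classically,
$B^{r,s}=B(s\varpi_r)$ for $r=n-1,n$. For $r\le n-2$, the crystal $B^{r,s}$ is
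the multiplicity-free sum of the $B(\mu)$ with
\begin{equation}\label{eq:mu}
\mu=\varpi_{h_1}+\dots+\varpi_{h_s},\qquad
0\le h_1\le\dots\le h_s\le r,\quad h_j\equiv r \pmod 2 .
\end{equation}
The $J$-highest weight elements $b_\Gamma$ of $B(\mu)$ are indexed by the
\emph{$\pm$-diagrams} $\Gamma$ of outer shape $\mu$. Such a diagram is a
multiset of $s$ columns of types $(\circ,i)$, $(+,i)$, $(-,i)$, $(\pm,i)$, with
inner height $i\ge0$. Their outer heights are $i$, $i+1$, $i+1$, $i+2$
respectively, and these must be $h_1,\dots,h_s$. We denote the multiplicities by
$c_i^\circ,c_i^+,c_i^-,c_i^\pm$. Each column contributes
$\epsilon_2+\dots+\epsilon_{i+1}$ to $\wt b_\Gamma$. In addition, $(+,i)$
contributes $\epsilon_1$ and $(-,i)$ contributes $-\epsilon_1$.

The element $b_\Gamma$ is given by the following recursion;
see~\cite[Section~3.2]{FOS} and~\cite[Section~2.2]{OSS13}. If every column has
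type $(+,i)$ or $(\circ,0)$, then $b_\Gamma=u_\mu$. Otherwise:
\begin{enumerate}
\item[(I)] If there is a column $(\circ,i)$ or $(-,i)$ with $i\ge1$, take $i$
minimal. Replace this column by $(+,i-1)$ or $(\pm,i-1)$, respectively, to get
$\Gamma'$. Then $b_\Gamma=f_1\cdots f_i\,b_{\Gamma'}$.
\item[(II)] If there is none, regard $(-,0)$ as $(\pm,-1)$ and take a column
$(\pm,i)$ with $i$ maximal. Replace it by $(+,i+1)$ to get $\Gamma'$. Then
$b_\Gamma=f_1\cdots f_{n-1}f_nf_{n-2}\cdots f_{i+2}\,b_{\Gamma'}$.
\end{enumerate}

Let $\pi$ be the involution of $B^{r,s}$ that commutes with
$e_2,\dots,e_{n-2}$, exchanges $e_{n-1}$ with $e_n$, acts on weights by
$w_0^Jw_0^{I_0}$, and, when $r\le n-2$, acts on the $b_\Gamma$ by
\begin{equation}\label{eq:pi}
c_i^+\leftrightarrow c_i^-,\qquad c_i^\circ\leftrightarrow c_i^\pm\qquad(i<r).
\end{equation}
For $r=n-1,n$ the $J$-highest weight elements have distinct weights, so no
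further rule is needed. Thus $\pi$ is the map $\sigma$ of~\cite{FOS} composed
with the classical symmetry $n-1\leftrightarrow n$, and the affine structure is
$e_0=\pi e_1\pi$. The same formula holds on tensor products, with $\pi$ acting
on each factor.

Every tensor product of KR crystals is connected as an
$I$-crystal~\cite{Okado}. It has a unique element of maximal weight, the product
of the $u_{s\varpi_r}$. So there is at most one $I$-crystal isomorphism between
two such products. For two factors in opposite orders it is the
\emph{combinatorial $R$-matrix} $R(b_2\ot b_1)=b_1'\ot b_2'$. By uniqueness, $R$
commutes with $\pi$.

The \emph{local energy} $H$ is constant on classical components and vanishes at
the element of maximal weight~\cite{KMN}. Under $e_0$ it increases by $1$ if
$e_0$ acts on the left factor of both $b_2\ot b_1$ and $b_1'\ot b_2'$, decreases
by $1$ if it acts on the right factor of both, and is otherwise unchanged. The
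\emph{intrinsic energy}~\cite{HKOTT} of a single factor is
$D=(rs-|\mu|)/2$ on $B(\mu)$ for $r\le n-2$, and $D=0$ for $r=n-1,n$. In general
\begin{equation}\label{eq:D}
D(b_k\ot\dots\ot b_1)=\sum_{i<j}H\bigl(b_j^{(i+1)}\ot b_i\bigr)
+\sum_jD\bigl(b_j^{(1)}\bigr),
\end{equation}
where $b_j^{(i)}$ is the $j$th factor after $R$-matrices have moved it to
position $i$ from the right. The function $D$ is constant on classical
components.

\subsection{Lusztig's involution on $\pm$-diagrams}

\begin{lemma}\label{lem:star}
The involution $\star$ maps the $J$-component of $b_\Gamma$ to that of
$b_{\ol\Gamma}$, where $\ol\Gamma$ arises from $\Gamma$ by
$c_i^+\leftrightarrow c_i^-$.
\end{lemma}

\begin{proof}
The weight of $b_\Gamma$ determines the number of columns of each inner height
and the sum $\sum_i(c_i^+-c_i^-)$. Together with the outer shape it determines
$c_i^\circ$ and $c_i^\pm$, by induction on $i$. So a diagram in which all
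$c_i^+$ or all $c_i^-$ vanish is determined by its weight and outer shape. The
lemma follows for such diagrams by comparing weights.

In general, split $\Gamma$ into its columns $\Gamma^+$ of type $+$, its columns
$\Gamma^-$ of type $-$, and the rest $\Gamma^0$. Let the outer shapes be
$\mu^+,\mu^-,\mu^0$. We claim that, under the embedding of $B(\mu)$ in
$B(\mu^+)\ot B(\mu^0)\ot B(\mu^-)$,
\[
b_\Gamma=b_{\Gamma^+}\ot b_{\Gamma^0}\ot b_{\Gamma^-}.
\]
By the special case, $b_{\Gamma^-}$ lies in the $J$-component of $v_{\mu^-}$.
So the $J$-highest weight element $b_{\Gamma^0}\ot b_{\Gamma^-}$ is
$J$-connected to an element $b\ot v_{\mu^-}$, and hence lies in
$B(\mu^0+\mu^-)$. By its weight it equals $b_{\Gamma^0\cup\Gamma^-}$. The
recursion ignores columns of type $+$, and $f_a(u\ot b)=u\ot f_ab$ when $u$ is
of highest weight and $f_ab\ne0$. Therefore
$b_\Gamma=u_{\mu^+}\ot b_{\Gamma^0\cup\Gamma^-}$, proving the claim. Since
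$\star$ reverses the three factors and acts on each, the lemma follows from the
special case.
\end{proof}

\subsection{Operations on paths}\label{sec:split}
The maps $\lh$ and $\lh_s$ of~\cite{OSSS} delete a leftmost factor $B^{1,1}$ and
a leftmost spin factor $B^{r,1}$, respectively. The maps $\lb$ and $\ls$ apply
the following classical embeddings to the leftmost factor. We write the letters
of $B^{1,1}$ as $1,\dots,n,\ol n,\dots,\ol1$.

For $2\le r\le n-2$, the map $\lb\colon B^{r,1}\to B^{1,1}\ot B^{r-1,1}$ splits
off the bottom letter of a column. It sends $u_{\varpi_r}$ to
$r\ot u_{\varpi_{r-1}}$, and $u_{\varpi_h}$ to $\ol{h+1}\ot u_{\varpi_{h+1}}$
for $h<r$.

For $s\ge2$, the map $\ls\colon B^{r,s}\to B^{r,1}\ot B^{r,s-1}$ sends
$u_{s\varpi_r}$ to $u_{\varpi_r}\ot u_{(s-1)\varpi_r}$. For $\mu$ as
in~\eqref{eq:mu}, with $q=h_{s-1}$ and $p=h_s$, it is given by
\begin{equation}\label{eq:ls}
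\ls(u_\mu)=c\ot u_{\mu'},\qquad \mu'=\mu-\varpi_p-\varpi_q+\varpi_{r-p+q}.
\end{equation}
Here $c\in B(\varpi_r)$ is the column
$1,\dots,q,\ r-p+q+1,\dots,r,\ \ol r,\dots,\ol{p+1}$, read downwards. This
formula combines the three cases of the definition in~\cite{OSSS}. The weight
$\mu-\varpi_r$ is Weyl conjugate to $\mu'$, so it has multiplicity one in
$B(\mu')$. Hence $c\ot u_{\mu'}$ is the \emph{only} highest weight element of
weight $\mu$ in $B(\varpi_r)\ot B(\mu')$.

\section{Rigged configurations with arbitrary riggings}\label{sec:RC}

\subsection{Definitions}
A \emph{factor} is a pair $F=(r,s)$ with $r\in I_0$ and $s\ge1$, and we put
$B_F=B^{r,s}$. Let $L$ be a finite multiset of factors. We write unions of such
multisets additively.

Let $X(L)$ be the set of finite multisets $w$ of \emph{strings}. A string has a
color $a\in I_0$, a length $\ell\ge1$, a \emph{rigging} $x\in\mathbb Z$ and a
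\emph{corigging} $y\in\mathbb Z$. Its labels are subject only to
$x+y=P_\ell^{(a)}$, where the \emph{vacancy number} is
\[
P_\ell^{(a)}=\sum_{(a,s)\in L}\min(\ell,s)-\sum_bA_{ab}\,Q_\ell^{(b)}(w),
\qquad Q_\ell^{(b)}(w)=\sum_{j\ge1}\min(\ell,j)\,m_j^{(b)},
\]
and $m_j^{(b)}$ counts the strings of color $b$ and length $j$. By convention
there are also infinitely many empty strings of each color, with $\ell=x=y=0$. A
string is \emph{singular} if $y=0$. For $j\ge1$ put
$d_j=\sum_{a}\sum_{\ell\ge j}m_\ell^{(a)}\alpha_a$. The weight and the
\emph{cocharge} are
\[
\wt w=\sum_{(r,s)\in L}s\varpi_r-\sum_jd_j,\qquad
\cc(w)=\frac12\sum_j(d_j|d_j)+\sum_{\text{strings}}x .
\]
The involution $\theta$ of $X(L)$ exchanges $x$ and $y$ on every string. Let
$-\ve_a(w)$ be the least rigging and $-\ve_a^*(w)$ the least corigging in color
$a$, empty strings included.

The operator $f_a$ on $X(L)$, taken from~\cite{Sch06}, selects a longest string
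of color $a$ with rigging $-\ve_a(w)$. It increases the length $\ell$ of this
string by one, lowers its rigging by one, and keeps the coriggings of all other
strings. So the other strings of color $b$ and length greater than $\ell$ lose
$A_{ab}$ from their riggings, and the remaining strings are unchanged. In
particular $f_a$ preserves $\cc$. We put $f_a^*=\theta f_a\theta$.

In $f_aw$ the lengthened string is a shortest one of least rigging. Hence $f_a$
is injective and raises $\ve_a$ by one. Reversing the rule shows the following.
\begin{itemize}
\item[(E)] An element $w$ is in the image of $f_a$ unless $\ve_a(w)=0$, or
$\ve_a(w)\ge2$ and $w$ has a string of color $a$, length one and rigging
$-\ve_a(w)$.
\end{itemize}

\subsection{Commutation relations}
Fix $w$ and $a$, and abbreviate $\ve=\ve_a(w)$ and $\ve^*=\ve_a^*(w)$. Put
\[
g(\ell)=P_\ell^{(a)}+\ve+\ve^*,\qquad
\kappa_a(w)=g(\infty)=\ve+\ve^*+(\alpha_a|\wt w).
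\]
If $L_\ell^{(a)}$ is the multiplicity of $(a,\ell)$ in $L$, then for $\ell\ge1$
\begin{equation}\label{eq:convex}
g(\ell-1)-2g(\ell)+g(\ell+1)
=2m_\ell^{(a)}-\sum_{b:\,A_{ab}=-1}m_\ell^{(b)}-L_\ell^{(a)}.
\end{equation}
Call $\ell\ge0$ \emph{occupied} if some string of color $a$ has length $\ell$.
For such a string $g(\ell)=(x+\ve)+(y+\ve^*)\ge0$. By~\eqref{eq:convex}, $g$ is
concave between consecutive occupied lengths. After the last one it is concave
and eventually constant, hence nondecreasing. We conclude:
\begin{itemize}
\item[(C)] We have $g\ge0$. At an occupied zero of $g$, every string of color
$a$ has labels $(x,y)=(-\ve,-\ve^*)$. If $g$ vanishes at an unoccupied length,
it vanishes on the closed interval between the neighboring occupied lengths, the
upper end being $\infty$ if there is no longer string.
\end{itemize}

\begin{lemma}\label{lem:KS}
Let $w\in X(L)$.
\begin{enumerate}
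\item If $a\ne b$, then $f_af_b^*w=f_b^*f_aw$, $\ve_b^*(f_aw)=\ve_b^*(w)$ and
$\ve_a(f_b^*w)=\ve_a(w)$.
\item If $\kappa_a(w)=0$, then $f_aw=f_a^*w$.
\item If $\kappa_a(w)\ge1$, then $\ve_a^*(f_aw)=\ve_a^*(w)$ and
$\ve_a(f_a^*w)=\ve_a(w)$.
\item If $\kappa_a(w)\ge2$, then $f_af_a^*w=f_a^*f_aw$.
\end{enumerate}
\end{lemma}

\begin{proof}
Part (1) holds because $f_a$ keeps the lengths and coriggings of color $b$, and
$f_b^*$ keeps the lengths and riggings of color $a$.

Let $f_a$ and $f_a^*$ select strings $S$ and $S^*$ of lengths $\ell$ and
$\ell^*$. After $f_a$, the string $S$ has labels
\begin{equation}\label{eq:new}
(x,y)=\bigl(-\ve-1,\ g(\ell+1)-1-\ve^*\bigr).
\end{equation}
We have $g\ge1$ at occupied lengths greater than $\ell$. So by (C),
$g(\ell+1)=0$ if and only if $\kappa_a(w)=0$. In that case $\ell=\ell^*$ is the
largest occupied length and $g(\ell)=0$. Both operators then give a longest
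string the labels $(-\ve-1,-\ve^*-1)$. Also $g$ is constant from $\ell$ on, so
by~\eqref{eq:convex} no string of an adjacent color is longer than $\ell$.
Nothing else changes, and (2) follows.

For (3), we have $g(\ell+1)\ge1$, so~\eqref{eq:new} creates no corigging below
$-\ve^*$. Suppose that $S$ was the only string with corigging $-\ve^*$. Then
$\ell\ge1$, $g(\ell)=0$ and $m_\ell^{(a)}=1$, so $g(\ell-1)+g(\ell+1)\le2$. By
(C), $g(\ell-1)=0$ would give a shorter string with corigging $-\ve^*$. Hence
$g(\ell+1)=1$, and $S$ still has corigging $-\ve^*$ after $f_a$. The second
assertion follows by applying $\theta$.

For (4), we may assume $\ell\ge\ell^*$ by symmetry. Then $g\ge2$ at $\infty$ and
at all occupied lengths greater than $\ell$. There are three cases.

\emph{Case 1: $g(\ell+1)=1$.} Concavity forces $g(\ell)=0$ and $g(\ell+2)=2$.
Thus $\ell^*=\ell$, and by~\eqref{eq:convex} no string of color $a$ or of an
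adjacent color has length $\ell+1$. In either order the two operators lengthen
$S$ twice and give it the labels $(-\ve-1,-\ve^*-1)$. Every other string of
color $b$ and length greater than $\ell$ loses $A_{ab}$ from both labels.

\emph{Case 2: $g(\ell+1)\ge2$, and $S,S^*$ can be chosen distinct.}
By~\eqref{eq:new} and its mirror image, neither operator disturbs the selection
made by the other. In both orders $S$ and $S^*$ are lengthened, $S$ gets rigging
$-\ve-1$, $S^*$ gets corigging $-\ve^*-1$, and the other riggings are those of
$f_aw$.

\emph{Case 3: $g(\ell+1)\ge2$, and $S=S^*$ is forced.} Then $\ell\ge1$,
$g(\ell)=0$ and $m_\ell^{(a)}=1$. By~\eqref{eq:convex}, $g(\ell+1)=2$ and
$g(\ell-1)=0$. So $g$ vanishes on $[\ell',\ell]$, where $\ell'$ is the preceding
occupied length, and no string of an adjacent color has its length in
$(\ell',\ell]$. In either order the first operator lengthens $S$ and the second
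lengthens a string of length $\ell'$. Both strings end with labels
$(-\ve-1,-\ve^*-1)$. Every other string of color $b$ and length greater than
$\ell$ loses $A_{ab}$ from both labels.
\end{proof}

Let $Y(L)\subset X(L)$ consist of the elements whose coriggings are all
nonnegative. On $Y(L)$ put $\vp_a=\kappa_a\ge0$. By Lemma~\ref{lem:KS}, $f_a$
never lowers any $\ve_b^*$, and for $w\in Y(L)$ we have $f_aw\in Y(L)$ exactly
when $\vp_a(w)>0$. We make $Y(L)$ a crystal by setting $f_aw=0$ when
$\vp_a(w)=0$ and letting $e_a$ be the partial inverse of $f_a$.

The \emph{rigged configurations} of~\cite{OSSS} form the set $\rc(L)$ of
elements with all $x,y\ge0$, that is, the elements of $Y(L)$ with all $\ve_a=0$.
Their vacancy numbers are nonnegative by (C). Those of weight $\lambda$ form
$\rc(L,\lambda)$. The set $\RC(L)$ of \emph{unrestricted rigged configurations}
is generated from $\rc(L)$ by the $f_a$ in $Y(L)$.

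An element of $Y(L)$ is specified by its colors, lengths and coriggings, and
these can be prescribed freely subject to $y\ge0$. \emph{We use this to identify
all the sets $Y(L)$ with a single set $Y$.} The riggings and the crystal
structure still depend on $L$.

\subsection{The operations $\gamma$ and $\beta$}
The map $\gamma$ replaces a factor $(r,s)$ with $s\ge2$ by $(r,1)+(r,s-1)$ and
keeps all riggings. Thus it adds $1$ to the coriggings of the nonempty strings
of color $r$ shorter than $s$.

Suppose that some factors of width one are replaced by others of width one, and
that this raises their total weight by $\sum c_a\alpha_a$ with $c_a\ge0$. The
associated \emph{$\beta$-map} adds $c_a$ singular strings of color $a$ and
length one, for each $a$. It preserves all vacancy numbers. The map $\beta$
itself replaces $(r,1)$, where $2\le r\le n-2$, by $(1,1)+(r-1,1)$, and adds one
string of each color $a<r$.

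\begin{lemma}\label{lem:gb}
The map $\gamma$ and all $\beta$-maps are crystal embeddings $Y(L)\to Y(L')$. As
maps $Y\to Y$ they do not depend on the factors that are left alone.
\end{lemma}

\begin{proof}
The last assertion is clear, and so are injectivity and preservation of weight.
The map $\gamma$ preserves $\ve_a$ and commutes with $f_a$, since these depend
only on lengths and riggings. A string of color $a$ added by a $\beta$-map has
rigging $P_1^{(a)}=g(1)-\ve\ge-\ve$, so $\ve_a$ is preserved. It would alter the
selection made by $f_a$ only if $\ell=0$ and $g(1)=0$, and then $\vp_a=0$. So
$\beta$-maps commute with $f_a$ too. Finally, all these maps keep the old
strings and their riggings. By (E), if $e_a$ annihilates $w$, it annihilates the
image of $w$.
\end{proof}

\subsection{The operation $\delta$}
Call $F=(r,1)$ \emph{minuscule} if $r\in\{1,n-1,n\}$. For such $F$ we identify
$B_F$ with the Weyl orbit of $\varpi_r$. Let $\iota\colon X(L+F)\to X(L)$ drop
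$F$ and keep all riggings. It lowers the coriggings of nonempty strings of color
$r$ by one, and it commutes with every $f_a$.

On $B_F\times X(L)$ we define a \emph{move of color $a$} by
\begin{equation}\label{eq:move}
(\mu,\,f_a^*w)\longrightarrow(\mu-\alpha_a,\,w),\qquad
\text{if }(\alpha_a|\mu)=1\text{ and }\ve_a^*(w)=0 .
\end{equation}
Suppose that moves of two colors apply to one pair. Since $\mu$ is minuscule,
the colors are not adjacent, and so the moves commute. Hence all maximal chains
of moves from a given pair have the same end.

\begin{definition}
For $z\in Y(L+F)$, let $\delta(z)$ be the end of a maximal chain of moves
starting at $(\varpi_r,\iota z)$.
\end{definition}

\begin{lemma}\label{lem:delta}
The map $\delta$ is a bijection $Y\to B_F\times Y$ that does not depend on $L$.
For $r=1$ it is the box removal map of~\cite{OSS03,OSSS}.
\end{lemma}

\begin{proof}
Moves depend only on lengths and coriggings. Say that $(\mu,w)$ is
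\emph{balanced at $\ell$} if, for each color $a$, the strings shorter than
$\ell$ have $y\ge0$ and the others have $y\ge-(\alpha_a|\mu)$. A pair is
balanced at all large $\ell$ exactly when $w\in Y(L)$. It is balanced at $0$
exactly when $\mu=\varpi_r$ and $w\in\iota Y(L+F)$; this also implies that it is
balanced at $1$.

Suppose that $(\mu,w)$ is balanced at $\ell\ge1$ but not at $\ell+1$. Then some
string of length $\ell$ and color $a$ has $y=-1$, and $(\alpha_a|\mu)=1$. The
move of color $a$ applies. It shortens this string, makes it singular, and adds
$A_{ab}$ to the coriggings of the other strings of color $b$ and length at least
$\ell$. The result is again balanced at $\ell$. Repeating this with increasing
$\ell$, we reach $B_F\times Y$, where no move applies.

During this process $y+(\alpha_a|\mu)$ remains equal to the original corigging
on each unselected string of length at least $\ell$. So every step follows an
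arrow of $B_F$ and selects a shortest unselected singular string of $z$ of that
color, no shorter than the string selected before. Unselected strings keep their
riggings, and selected strings end up singular. For $r=1$ this is the algorithm
of~\cite{OSS03,OSSS}.

Conversely, suppose that $(\mu,w)$ is balanced at $\ell+1$ but not at
$\ell\ge0$. Then some string of length $\ell$ and color $a$ has $y=0$, and
$(\alpha_a|\mu)=-1$. Longer strings of color $a$ have $y\ge1$, so $f_a^*$
selects this string. The pair $(\mu+\alpha_a,f_a^*w)$ is balanced at $\ell+1$
and moves to $(\mu,w)$. Repeating this with decreasing $\ell$, we see that every
element of $B_F\times Y$ has the form $\delta(z)$.

Finally, two chains from $\varpi_r$ to the same $\mu$ have color sequences that
differ by commutations of nonadjacent colors. Indeed, two distinct arrows
entering a vertex of $B_F$ have nonadjacent colors and close up to a square, so
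this follows by induction on the length. The corresponding $f_a^*$ commute.
Hence $\delta(z)$ determines $\iota z$.
\end{proof}

\begin{proposition}\label{prop:delta}
The map $\delta\colon Y(L+F)\to B_F\ot Y(L)$ is a crystal isomorphism.
\end{proposition}

\begin{proof}
Let $(\mu_0,w_0)\to\dots\to(\mu_m,w_m)=(b,z')$ be a chain computing $\delta(z)$.
We have $\mu_k+\wt w_k=\wt z$ for all $k$. Fix $a$ and put
$\psi_k=\ve_a(w_k)+(\alpha_a|\wt z)$. Then
\[
\psi_0=\vp_a(z),\qquad \psi_m=\vp_a(z')+(\alpha_a|b)\ge-1 .
\]
If the $k$th move has a color other than $a$, then $\psi_{k-1}=\psi_k$. If it
has color $a$, then $\ve_a^*(w_k)=0$ and $(\alpha_a|\mu_k)=-1$, so
\begin{equation}\label{eq:psi}
\kappa_a(w_k)=\psi_k+1,
\end{equation}
and Lemma~\ref{lem:KS}(2),(3) give $\psi_{k-1}=\max(\psi_k,0)$. If $\psi_m=-1$,
then $(\alpha_a|b)=-1$, so a move of color $a$ does occur. In all cases
$\vp_a(z)=\max(\psi_m,0)=\vp_a(b\ot z')$.

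Now let $\vp_a(z)>0$, so that every $\psi_k$ is positive. By~\eqref{eq:psi} and
Lemma~\ref{lem:KS}(1),(3),(4), the pairs $(\mu_k,f_aw_k)$ again form a chain of
moves. It leads from $(\varpi_r,\iota f_az)$ to $(b,f_az')$, where $f_a$ is
computed in $X(L)$. If $\vp_a(z')>0$, the chain ends there. If $\vp_a(z')=0$,
then $(\alpha_a|b)=1$ and $f_az'=f_a^*z'$, and one more move leads to
$(f_ab,z')$. In both cases the result is $f_a(b\ot z')$. As $\delta$ is
bijective, it also commutes with $e_a$.
\end{proof}

\section{Well-definedness of the bijection}\label{sec:bij}

\subsection{Removing a tensor factor}
A nonempty $z\in Y(\varnothing)$ has a nondominant weight, so $\ve_a(z)>0$ for
some $a$. In particular $\rc(\varnothing)$ contains only the empty configuration
$\emptyset$.

\begin{lemma}\label{lem:local}
Let $A$ be a normal crystal and $\mathcal S\subset A\times Y$. Suppose that for
every $L$ the set $\mathcal S$ is a union of connected components of
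$A\ot Y(L)$. Then $\mathcal S=A_0\times Y$, where $A_0$ is a union of components
of $A$.
\end{lemma}

\begin{proof}
Put $A_0=\{t\mid(t,\emptyset)\in\mathcal S\}$. Taking $L=\varnothing$ shows that
$A_0$ is a union of components. We prove that $(t,z)\in\mathcal S$ if and only
if $t\in A_0$, by induction on the total length of the strings of $z$.

Let $z\neq\emptyset$, and choose $a$ with $\ve_a(z)=k\ge1$ in $Y(\varnothing)$.
Let $L$ consist of $k-1$ copies of $(a,1)$. In $Y(L)$ we have $\ve_a(z)=1$, so
$e_az\ne0$ by (E). Repeated application of $e_a$ takes $t\ot z$ to
$t'\ot e_az$, with $t'$ in the component of $t$. The induction hypothesis
applies to $e_az$.
\end{proof}

\begin{lemma}[{cf.~\cite{Kleber}}]\label{lem:Kleber}
Let $F=(r,s)$. If $r=n-1,n$, then $\rc(F)=\{\emptyset\}$. If $r\le n-2$, then
$\rc(F)$ has one element $k_\mu$ for each $\mu$ in~\eqref{eq:mu}. This element
has weight $\mu$, all its labels are zero, $d_j=\varpi_r-\varpi_{h_j}$ for
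$j\le s$, and $d_{s+1}=0$.
\end{lemma}

\begin{proof}
The weights $\Lambda_j=\min(j,s)\varpi_r-d_1-\dots-d_j$ satisfy
$(\alpha_a|\Lambda_j)=P_j^{(a)}$, so they must be dominant. For spin nodes this
forces $d_1=0$. For $r\le n-2$ it gives $\Lambda_1=\varpi_{h_1}$ with $h_1\le r$
and $h_1\equiv r$.

Suppose that $d_1,\dots,d_{j-1}$ have the stated form. Then $d_j\le d_{j-1}$ is
supported on the nodes greater than $h_{j-1}$, where $\Lambda_{j-1}$ vanishes.
On that subdiagram $\varpi_r-d_j$ is therefore dominant if $j\le s$, and $-d_j$
is dominant if $j=s+1$. This gives the stated form of $d_j$. Conversely, these
$d_j$ make all $\Lambda_j$ dominant. A string of length $j$ has color greater
than $h_j$, so its vacancy number is zero.
\end{proof}

The algorithm of~\cite{OSSS} for removing a factor $F$ is the following map
$\Delta_F$. For minuscule $F$ put $\Delta_F=\delta$. Otherwise put
\[
\Delta_{(r,1)}=(\id\ot\Delta_{(r-1,1)})\,\delta\,\beta,\qquad
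\Delta_{(r,s)}=(\id\ot\Delta_{(r,s-1)})\,\Delta_{(r,1)}\,\gamma\quad(s\ge2).
\]
By Lemma~\ref{lem:gb} and Proposition~\ref{prop:delta}, $\Delta_F$ embeds
$Y(L+F)$ in $A_F\ot Y(L)$, where $A_F$ is a tensor power of a minuscule crystal.
As a map on $Y$ it is independent of $L$.

\begin{proposition}\label{prop:Delta}
There is a subcrystal of $A_F$, classically isomorphic to $B_F$ in a unique way,
such that $\Delta_F\colon Y(L+F)\to B_F\ot Y(L)$ is an isomorphism for all $L$.
\end{proposition}

\begin{proof}
By Lemma~\ref{lem:local} the image is $A_0\ot Y(L)$, with $A_0$ independent of
$L$. Take $L=\varnothing$. By~\eqref{eq:eps}, the elements of
$A_0\ot Y(\varnothing)$ with all $\ve_a=0$ are the $u\ot\emptyset$ with
$u\in A_0$ of highest weight. They correspond to $\rc(F)$, so
Lemma~\ref{lem:Kleber} identifies $A_0$.
\end{proof}

For $b\in B_F$ define $\mathcal I_b\colon Y\to Y$ by
$\mathcal I_b(z)=\Delta_F^{-1}(b\ot z)$. For $B=B_{F_k}\ot\dots\ot B_{F_1}$ and
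$L=F_1+\dots+F_k$ put
\begin{equation}\label{eq:Phi}
\Phi(b_k\ot\dots\ot b_1)=\mathcal I_{b_k}\cdots\mathcal I_{b_1}(\emptyset).
\end{equation}
Iterating Proposition~\ref{prop:Delta} gives $Y(L)\cong B\ot Y(\varnothing)$.
Here $\rc(L)$ corresponds to the highest weight elements of $B\ot\emptyset$.
Therefore \emph{$\Phi$ is a classical crystal isomorphism $B\to\RC(L)$}, and in
particular $\RC(L)$ is normal. We often suppress $\Phi$ from the notation.

If $\chi\in\{\gamma,\beta\}$ splits $F$ into $F'+F''$, it restricts to an
embedding $\chi\colon B_F\to B_{F'}\ot B_{F''}$. By the definition of
$\Delta_F$,
\begin{equation}\label{eq:chi}
\chi\Phi(b\ot\widehat b)=\Phi\bigl(\chi(b)\ot\widehat b\bigr)\qquad(b\in B_F).
\end{equation}
We identify these embeddings with $\ls$ and $\lb$ in Section~\ref{sec:compare}.

\subsection{Two complementations}
Let $K\in\{I_0,J\}$. Put $U=\varnothing$ if $K=I_0$, and $U=(1,M)$ with $M$
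large if $K=J$. The highest weight elements of $B\ot B^{1,M}$ are the
$b\ot u_{M\varpi_1}$ with $b$ of $J$-highest weight, and
$\mathcal I_{u_{M\varpi_1}}(\emptyset)=\emptyset$. So in both cases, as subsets
of $Y$,
\begin{equation}\label{eq:K}
\{\text{$K$-highest weight elements of }\RC(L)\}=\rc(L+U).
\end{equation}
Let $\theta_K$ be the weight preserving involution of the left side induced by
$\theta$ on the right side. Thus $\theta_{I_0}=\theta$. Adding $(1,M)$ raises
each rigging of color $1$ by the length of its string. Hence $\theta_J$ acts on
strings by
\begin{equation}\label{eq:thetaJ}
(x,y)\mapsto(y-\ell,\,x+\ell)\ \text{ in color }1,\qquad
(x,y)\mapsto(y,x)\ \text{ in the other colors}.
\end{equation}
Extend $\theta_K$ to a $K$-crystal automorphism of $\RC(L)$, and put
$\Theta_K=\xi_K\theta_K$. This involution depends on the multiset $L$ only. On a
single factor $\Theta_{I_0}=\star$, by Lemma~\ref{lem:Kleber}.

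\begin{lemma}\label{lem:tilde}
Let $\chi\in\{\gamma,\beta\}$ split a factor of $L$, and put
$\widetilde\chi=\theta\chi\theta$. If $z\in\rc(L+G)$ and $\Delta_Gz=t\ot z'$,
then $\Delta_G\widetilde\chi z=t\ot\widetilde\chi z'$.
\end{lemma}

\begin{proof}
The map $\widetilde\gamma$ keeps coriggings, so it is the identity as a map into
$Y$. The map $\widetilde\beta$ adds strings of rigging zero and preserves
vacancy numbers, so it commutes with $\gamma$, $\beta$ and $\iota$.

It remains to treat a chain of moves starting from a rigged configuration. All
its terms have nonnegative riggings, because $f_a^*$ never lowers any $\ve_b$.
Among such elements $\widetilde\beta$ preserves $\ve_a^*$ and commutes with
$f_a^*$, by Lemma~\ref{lem:gb} conjugated by $\theta$. So it takes the chain to
a chain with the same colors, which again ends in $B_F\times Y$.
\end{proof}

\begin{proposition}\label{prop:reverse}
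For $K\in\{I_0,J\}$ we have
\[
\Theta_K\Phi(b_k\ot\dots\ot b_1)=\Phi(\Theta_Kb_1\ot\dots\ot\Theta_Kb_k).
\]
\end{proposition}

\begin{proof}
Put $b^\dagger=\Theta_Kb_1\ot\dots\ot\Theta_Kb_k$. The maps $\Theta_K$ and
$\dagger$ reverse $K$-arrows in the same way. So it suffices to show that
$\theta_Kb=\high_K(b^\dagger)$ when $b$ is of $K$-highest weight. Both sides
have weight $\wt b$. We use induction on the number of steps
$\gamma,\beta,\delta$ in the algorithm. For $k\le1$ there is nothing to prove.
Otherwise let $F=F_k$ and $\widehat L=L-F$, and write
\[
b=b_k\ot\widehat b,\qquad \theta_Kb=b'\ot c\quad(c\in B_F).
\]

Suppose that $F$ is minuscule. Regard $b$ as an element of $\rc(L+U)$, and apply
$\theta$ to the chain of moves from $b$ to $\widehat b$. We obtain a sequence of
operators $e_a$ in $Y(\widehat L+U)$. It leads from $\theta_Kb$, viewed as an
element of $Y$, to $\theta_K\widehat b$. Under
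$Y(\widehat L+U)\cong\RC(\widehat L)\ot Y(U)$, these two elements are
$b'\ot\mathcal I_c(\emptyset)$ and $\theta_K\widehat b\ot\emptyset$. If $K=J$,
the value of $\vp_1$ on the right factor is at least $M$ minus a constant, so
$e_1$ never acts on the left factor. In both cases $b'$ thus lies in the
$K$-component $C$ of $\theta_K\widehat b$. By induction $C$ contains
$\widehat b^{\,\dagger}$. So $\theta_Kb$ and $\high_K(b^\dagger)$ are
$K$-highest weight elements of $C\ot B_F$ of the same weight. They are equal,
because the weights of $B_F$ have multiplicity one.

Otherwise some $\chi\in\{\gamma,\beta\}$ splits $F$ into $F'+F''$. The map
$\eta=\Theta_K\chi\Theta_K$ is a $K$-crystal embedding
$B_F\to B_{F''}\ot B_{F'}$, and it equals $\theta_K\chi\theta_K$ on $K$-highest
weight elements. Apply Lemma~\ref{lem:tilde} in $\rc(L+U)$ to each factor of
$b'$ in turn. This gives
\[
\theta_K\chi(b)=\widetilde\chi(b'\ot c)=b'\ot\eta(c)=(\id\ot\eta)(\theta_Kb).
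\]
The induction hypothesis for the two factors $F',F''$ gives
$\chi(b)^\dagger=(\id\ot\eta)(b^\dagger)$. The induction hypothesis for
$\chi(b)$ then gives $\theta_K\chi(b)=(\id\ot\eta)\high_K(b^\dagger)$. Since
$\eta$ is injective, we are done.
\end{proof}

\subsection{Comparison with the operations on paths}\label{sec:compare}

\begin{lemma}\label{lem:ls}
The embeddings $\beta$ and $\gamma$ of $B_F$ are $\lb$ and $\ls$.
\end{lemma}

\begin{proof}
On the element of maximal weight there is nothing to prove, so let
$2\le r\le n-2$. For $h<r$, the strings of $k_{\varpi_h}$ are singular of length
one, and one of them has color $r$. So $\delta\beta$ returns a letter beyond
$r$. The remaining factor is some $u_{\varpi_{h'}}$, so by weight this letter is
$\ol{h+1}$. Thus $\beta=\lb$.

Now let $s\ge2$, and write $\gamma k_\mu=c\ot u_{\mu'}$. By
Section~\ref{sec:split}, it suffices to show that $c\in B(\varpi_r)$ and that
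$\mu'$ is as in~\eqref{eq:ls}.

Consider the $\beta$-map that replaces $(r-2,1)$ by $(r,1)$, where $(0,1)$
stands for no factor. By Lemma~\ref{lem:local}, $\Delta_{(r,1)}$ carries its
image to a set $A_0\times Y$. Taking $L=\varnothing$ shows that $A_0$ contains
every $B(\varpi_h)\subset B^{r,1}$ with $h<r$. Each element of this image has a
singular string of color $r$ and length one, whereas $\gamma k_\mu$ has none.
Hence $c\in B(\varpi_r)$.

By Proposition~\ref{prop:reverse} we now have
$\theta\gamma k_\mu=t\ot u_{\varpi_r}$ with $t\in B(\mu')$. As elements of $Y$,
$\Phi(t)=\theta\gamma k_\mu=k_\mu$. So in $\RC((r,s-1))$ the element $t$ has the
strings of $k_\mu$. Its riggings are $-1$ on the $r-p$ strings of color $r$ and
length $s$, and $0$ elsewhere.

If $s=2$, then $\mu'=\varpi_{q'}$ for some $q'$. Invariance of the cocharge
gives
\[
\frac{r-q'}2=\cc(k_{\mu'})=\cc(t)=\frac{r-p}2+\frac{r-q}2-(r-p),
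\]
so $q'=r-p+q$. For general $s$, shorten every string of $t$ by $s-2$, keeping
riggings and discarding strings that vanish. This produces the element just
considered, for the weight $\varpi_p+\varpi_q$. The operators $e_a$ that raise
it to $k_{\varpi_{q'}}$ act in the same way on $t$, since strings of length at
most $s-2$ have rigging zero throughout and are never touched. The result has
zero riggings, the same $d_1,\dots,d_{s-2}$ as $k_\mu$, and
$d_{s-1}=\varpi_r-\varpi_{q'}$. So $\mu'$ is as in~\eqref{eq:ls}.
\end{proof}

For $r=n-1,n$, a spin column is removed in~\cite{Sch05,OSSS} by a map $\delta_s$
defined through doubling. Let $\emb$ double all widths, lengths and labels. Let
$\Delta'$ remove $(r,2)$ by applying $\gamma$ and then $n$ times $\delta$,
interspersed with the $\beta$-maps
\[
(r,1)\to(1,1)+(2n-1-r,1),\qquad (n-1,1)+(n,1)\to(1,1)+(n-2,1)
\]
and then the ordinary maps $\beta$. Let $\col(b)$ be the element of weight
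$2\wt b$ in $B(2\varpi_r)\subset(B^{1,1})^{\ot n}$. The assertion that
$\delta_s$ is well defined and equals our $\delta$ is the following identity.

\begin{lemma}\label{lem:spin}
We have $\Delta'\circ\emb\circ\,\delta^{-1}=\col\ot\emb$ on $B^{r,1}\times Y$.
\end{lemma}

\begin{proof}
Both sides are independent of $L$. By the definition of $f_a$, the map $\emb$
doubles $\ve_a$ and $\vp_a$ and turns $f_a$ into $f_a^2$, and so does $\col$.
Hence both sides turn $f_a$ into $f_a^2$, and Lemma~\ref{lem:local} applies to
the set on which they agree. This set contains $(\varpi_r,\emptyset)$, because
$(B^{1,1})^{\ot n}$ has only one highest weight element of weight $2\varpi_r$.
\end{proof}

Let $\mathcal P(B,\lambda)$ be the set of paths of weight $\lambda$ in $B$, and
put $b^\diamond=\high_{I_0}(b_1^\star\ot\dots\ot b_k^\star)$.
Formulas~\eqref{eq:Phi} and~\eqref{eq:chi}, Proposition~\ref{prop:reverse} and
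the last two lemmas prove the first main theorem.

\begin{theorem}\label{th:bijection}
Let $B$ be any tensor product of KR crystals of type $D_n^{(1)}$, with multiset
of factors $L$. Then $\Phi\colon B\to\RC(L)$ is a classical crystal isomorphism,
and it restricts to bijections $\mathcal P(B,\lambda)\to\rc(L,\lambda)$. It
intertwines $\lh,\lh_s,\lb,\ls$ with $\delta,\delta_s,\beta,\gamma$. For every
path $b$ we have $\Phi(b^\diamond)=\theta\Phi(b)$.
\end{theorem}

The intertwining relations characterize $\Phi$, so it is the map of~\cite{OSSS}.
Conjugating them by $\diamond$ and $\theta$ gives the relations for the
right-hand operations stated there.

\section{$R$-invariance}\label{sec:R}

We show that $\Theta_J\Theta_{I_0}=\pi$. By Proposition~\ref{prop:reverse} it is
enough to do so for a single factor $F=(r,s)$. Let $r\le n-2$ and let $\Gamma$
be a $\pm$-diagram.

Define the \emph{level} of a column to be $i$ for $(\circ,i)$ and $(\pm,i)$,
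$i+1$ for $(+,i)$, and $i-1$ for $(-,i)$. Every level is congruent to $r$ modulo
$2$. Let $M_j$ be the number of columns of level at most $j$, and put
\[
t_a=s-\sum_{i\ge a-1}c_i^++\sum_{i\ge a}c_i^-\qquad(1\le a\le r+1).
\]
For $1\le a\le r$ we have
\begin{equation}\label{eq:t}
t_{a+1}-t_a=c_{a-1}^+-c_a^-,\qquad
t_a-M_{a-1}=\sum_{i\ge a}(c_i^\circ+c_i^\pm+c_i^-)+\sum_{i>a}c_i^-\ \ge0 .
\end{equation}
Define $z_\Gamma\in X(F+U)$, where $U=(1,M)$, by the following lengths:
\begin{itemize}
\item in color $a\le r$, a \emph{leading} string $t_a$, and
$M_{-1},\dots,M_{a-2}$;
\item in color $r<a\le n-2$, the lengths $M_{-1},\dots,M_{r-1}$;
\item in colors $n-1$ and $n$, the $M_j$ with $-1\le j\le r-2$ and $j\equiv r$.
\end{itemize}
The leading string of color $a$ has rigging $c_{a-1}^\circ$. All other riggings
are zero.

\begin{lemma}[{cf.~\cite[Section~4.1]{OSS13}}]\label{lem:pm}
The leading string of color $a$ in $z_\Gamma$ has corigging $c_{a-1}^\pm$, and
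all other coriggings are zero. Under~\eqref{eq:K} we have
$z_\Gamma=\Phi(b_\Gamma)$.
\end{lemma}

\begin{proof}
Write $[m]=\min(\ell,m)$ and $t_0=\infty$. For $a\le r$,
\[
P_\ell^{(a)}=[t_{a-1}]-2[t_a]+[t_{a+1}]+[M_{a-1}]-[M_{a-2}].
\]
By~\eqref{eq:t} this vanishes for $\ell\le M_{a-2}$. At $\ell=t_a$ it vanishes
if $a\equiv r$. If $a\not\equiv r$, it equals
$-c_{a-2}^+-c_a^-+M_{a-1}-M_{a-2}=c_{a-1}^\circ+c_{a-1}^\pm$. For $a>r$ the
vacancy number is $[t_r]-[M_{r-1}]$ or $0$, and it vanishes at all occupied
lengths. This proves the first assertion.

So $z_\Gamma$ is a $J$-highest weight element of $\RC(F)$. Viewed there, its
riggings in color $1$ are $c_0^\circ-t_1$ and $-M_{-1}$. We check the recursion
of Section~\ref{sec:KR}. In the initial case $z_\Gamma=k_\mu$. Recall that $e_a$
changes riggings only on strings at least as long as the one it shortens.

In case (I), formula~\eqref{eq:t} gives $t_1\le\dots\le t_i$ and $t_a>M_{a-1}$
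for $a\le i$. The leading string of color $1$ has negative and strictly least
rigging, since $t_1>M_0\ge c_0^\circ+M_{-1}$. The leading strings of colors
$2,\dots,i$ have rigging zero. So $e_1,\dots,e_i$ shorten the leading strings in
turn, and nonleading strings are too short to be affected. The rigging of the
first rises by one, and the others return to zero. The only further change is
that, for $i<r$, the leading string of color $i+1$ loses $1$ from its rigging if
$t_{i+1}\ge t_i$. This inequality holds for a column $(\circ,i)$ and fails for a
column $(-,i)$. The result is $z_{\Gamma'}$.

In case (II), all riggings in colors $a\ge2$ vanish. By~\eqref{eq:t} the $t_a$
are nondecreasing, $t_a>M_{a-1}$ for $a\le i$, and $t_a=M_{a-1}$ for $a>i$. Put
$m=M_i=M_{i+1}=t_{i+2}$. If $i\ge0$, then also $m=t_{i+1}>M_{i-1}$, and
$e_1,\dots,e_{i+1}$ shorten the leading strings as before. Each color from $i+2$
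to $n-2$ has at least two strings of length $m$, and each spin color has at
least one. We now apply $e_{i+2},\dots,e_{n-2},e_{n-1},e_n,e_{n-2},\dots,e_{i+2}$.
At each step the strings of the current color and of length at least $m$ have
rigging $-1$, or $-m$ in color $1$ when $i=-1$. So each step shortens a string
of length $m$. The roots of these steps add up to $2\epsilon_{i+2}$, so
unselected strings of color greater than $i+2$ recover their riggings. In colors
$i+1$ and $i+2$ no string of length at least $m$ remains. Altogether
$t_1,\dots,t_{i+2},M_i,M_{i+1}$ have dropped by one, and the result is
$z_{\Gamma'}$.
\end{proof}

\begin{proposition}\label{prop:pi}
For every tensor product $B$ we have $\Phi\pi=\Theta_J\Theta_{I_0}\Phi$.
\end{proposition}

\begin{proof}
On a single factor, $\Theta_J\Theta_{I_0}$ acts on $J$-arrows and on weights as
$\pi$ does. This settles the spin case. For $r\le n-2$, Lemma~\ref{lem:star}
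shows that $\Theta_{I_0}$ permutes the $J$-components by
$c_i^+\leftrightarrow c_i^-$. The lengths in $z_\Gamma$ are symmetric in
$c_i^\circ$ and $c_i^\pm$, so Lemma~\ref{lem:pm} shows that $\Theta_J$ permutes
them by $c_i^\circ\leftrightarrow c_i^\pm$ for $i<r$. The composite
is~\eqref{eq:pi}. For general $B$, apply Proposition~\ref{prop:reverse} twice.
\end{proof}

\begin{example}
The $J$-highest weight elements of weight zero in $B^{1,1}\ot B^{1,1}$ are
$\ol1\ot1$, $\ol2\ot2$ and $1\ot\ol1$. Each has two strings of color $1$ and
length one, with vacancy number zero. Their riggings are $(0,0)$, $(0,-1)$ and
$(-1,-1)$, respectively. By~\eqref{eq:thetaJ}, $\theta_J$ exchanges the first
and third elements and fixes the second. So does $\pi$, while $\star$ fixes all
three $J$-components.
\end{example}

\begin{theorem}\label{th:R}
Let $B'$ be a reordering of $B$, and let $b\in B$ correspond to $b'\in B'$ under
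the combinatorial $R$-matrix. Then $\Phi_B(b)=\Phi_{B'}(b')$.
\end{theorem}

\begin{proof}
The map $\Phi_{B'}^{-1}\Phi_B$ is a classical crystal isomorphism. It commutes
with $\pi$ by Proposition~\ref{prop:pi}, since $\Theta_J\Theta_{I_0}$ depends
only on $L$. So it commutes with $e_0=\pi e_1\pi$, and it is the unique
$I$-crystal isomorphism $B\to B'$.
\end{proof}

\section{Energy and the fermionic formula}\label{sec:energy}

Put $N(b)=\bigl(\epsilon_1\,\big|\,\sum_{(r,s)\in L}s\varpi_r-\wt b\bigr)$. This
is the total length of the strings of color $1$ in $\Phi(b)$. For a function $E$
on $B$ define
\[
\partial E(b)=E(\pi b)+N(b)-E(b).
\]
We compare $D$ with the function $E(b)=\cc(\Theta_{I_0}\Phi(b))$. The latter is
constant on classical components and equals $\cc(\theta\Phi(b))$ on paths. We
show that $\partial D$ and $\partial E$ obey the same sum rule.

\begin{lemma}\label{lem:dD}
For all $b\in B$ we have $\partial D(b)=\sum_j\partial D\bigl(b_j^{(1)}\bigr)$.
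\end{lemma}

\begin{proof}
If $R(b_2\ot b_1)=b_1'\ot b_2'$, we claim that
\begin{equation}\label{eq:H}
H(\pi b_2\ot\pi b_1)-H(b_2\ot b_1)=N(b_2')-N(b_2).
\end{equation}
Both sides are unchanged by $e_a$ for $a\in J$. Under $e_1$, both change by $+1$
if it acts on the left in both products, by $-1$ if it acts on the right in
both, and by $0$ otherwise. Under $e_0$ the same holds with opposite signs. Both
sides vanish at the element of maximal weight, whose image under $\pi$ has
extremal weight and so lies in the same classical component. Connectedness
proves~\eqref{eq:H}. Now substitute~\eqref{eq:H} in~\eqref{eq:D} and use
$\pi R=R\pi$. For each $j$ the sum over $i$ telescopes to
$N(b_j^{(1)})-N(b_j)$.
\end{proof}

\begin{lemma}\label{lem:dE}
If $b$ is of $J$-highest weight, then
$\partial E(b)=\sum_j\partial E\bigl(b_j^{(1)}\bigr)$.
\end{lemma}

\begin{proof}
Let $z=\Phi(b)$ and $z_j=\Phi(b_j^{(1)})$. Since $\pi$ is an involution,
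$\Theta_{I_0}\pi=\Theta_J$. By~\eqref{eq:thetaJ},
\[
E(\pi b)=\cc(\theta_Jz)=\cc(\theta z)-N(b),
\]
where $\theta z$ is formed in $X(L)$. Summing $x+y=P_\ell^{(a)}$ over all
strings gives $\cc(z)+\cc(\theta z)=\sum_jQ_j(z)$, where $Q_j=Q_s^{(r)}$ for
$F_j=(r,s)$. As $\cc$ is constant on classical components,
\[
\partial E(b)=\sum_j\bigl(Q_j(z)-Q_j(\high_{I_0}z)\bigr).
\]
By Theorem~\ref{th:R} we may move $F_j$ to the right and write $z=b'\ot z_j$.
Then $z_j$ is of $J$-highest weight, so the last formula applies to it too. Also
$(\high_{I_0}z)_j=\high_{I_0}z_j$. It therefore suffices to prove that
$Q_j(z)-Q_j(z_j)$ is constant on classical components of $\RC(L)$.

Only $e_r$ can change $Q_j$. For an element $w$ with a factor $(r,s)$, let $w^+$
be the same element of $Y$ with this factor replaced by $(r,s+1)$. This raises
by one the riggings of the strings of color $r$ longer than $s$. Hence, if
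$e_rw\neq0$,
\[
\ve_r(w)-\ve_r(w^+)=
\begin{cases}
1&\text{if $e_r$ shortens a string longer than $s$,}\\
0&\text{otherwise.}
\end{cases}
\]
In the first case $e_r$ fixes $Q_j(w)$, and in the second it lowers $Q_j(w)$ by
one. Since $\Delta_F$ does not depend on the remaining factors,
$z^+=b'\ot z_j^+$. If $e_r$ acts on $b'$ in $z$, then~\eqref{eq:eps} gives
$\ve_r(z^+)=\ve_r(z)-1$, so neither $Q_j(z)$ nor $Q_j(z_j)$ changes. If it acts
on $z_j$, then~\eqref{eq:eps} gives $\ve_r(z)=\ve_r(z_j)$ and
$\ve_r(z^+)=\ve_r(z_j^+)$, so both change by the same amount.
\end{proof}

\begin{theorem}\label{th:stat}
For every path $b\in B$ we have $D(b)=\cc(\theta\Phi(b))$.
\end{theorem}

\begin{proof}
For a single factor, Lemma~\ref{lem:Kleber} gives $D=E$, because
$\cc(k_\mu)=\frac12\sum_j(r-h_j)$. In general, the two lemmas then show that
$D-E$ is $\pi$-invariant on $J$-highest weight elements. It is constant on
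classical components, so it is $\pi$-invariant everywhere, and hence also
invariant under $e_0=\pi e_1\pi$. Since $B$ is connected, $D-E$ is constant. It
vanishes at the element of maximal weight.
\end{proof}

Summing over the riggings of each configuration gives the fermionic formula
conjectured in~\cite{HKOTY,HKOTT}.

\begin{corollary}
For every tensor product $B$ of KR crystals of type $D_n^{(1)}$ and every
dominant weight $\lambda$,
\[
\sum_{b\in\mathcal P(B,\lambda)}q^{D(b)}
=\sum_{m}q^{\frac12\sum_j(d_j|d_j)}\prod_{a,\ell}
\genfrac{[}{]}{0pt}{}{m_\ell^{(a)}+P_\ell^{(a)}}{m_\ell^{(a)}}_q,
\]
where $m=(m_\ell^{(a)})$ runs over the configurations of weight $\lambda$ with
nonnegative vacancy numbers. That is, $X(B,\lambda)=M(B,\lambda)$.
\end{corollary}

\end{document}
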